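# The de Bruin–Sharma problem for all real orders $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhang determined all inequalities $\sum|w_k|^4\le\alpha\sum|z_j|^4+\beta(\sum|z_j|^2)^2$ between the zeros and critical points of a centred complex polynomial. We solve the same problem for every real order $p>2$ in all sufficiently large degrees. We also prove a sharp de Bruin–Sharma inequality of every real order $p>2$ in every degree. For $p>4$ its extremals are exactly the polynomials with two distinct zeros.

## 1. Introduction

Let $P$ be a monic complex polynomial of degree $n$, with zeros $z_j$ and critical points $w_k$. Call $P$ *centred* if $\sum z_j=0$. Put $S_p=\sum|z_j|^p$ and $W_p=\sum|w_k|^p$. Let $\Omega_p(n)$ be the set of $(\alpha,\beta)\in[0,\infty)^2$ such that
$$W_p\le \alpha S_p+\beta S_2^{p/2}\tag{1.1}$$
for all centred $P$ of degree $n$. A family of polynomials *determines* $\Omega_p(n)$ if it suffices to test (1.1) on that family. For
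$$P_k(z)=(z-(n-k))^k(z+k)^{n-k},\qquad 1\le k\le n/2,$$
the test is the linear inequality
$$(k-1)(n-k)^p+(n-k-1)k^p+(n-2k)^p\le\alpha\big(k(n-k)^p+(n-k)k^p\big)+\beta\big(nk(n-k)\big)^{p/2}.\tag{1.2}$$

### Known results

Pereira [Pe] and Malamud [Ma] proved Schoenberg's inequality $W_2\le\frac{n-2}nS_2$. Cheung and Ng [CN] proved the conjecture of de Bruin and Sharma [dBS],
$$W_4\le\tfrac{n-4}{n}S_4+\tfrac2{n^2}S_2^2.\tag{1.3}$$
Kushel and Tyaglov [KT] refined it, and Tang [Ta] found an inequality of order six involving further moments.

Georgiev, Gómez-Serrano, Tao and Wagner [GGTW] asked for $\Omega_4(n)$. The main theorem of Tang and Zhang [TZ, Theorem 1.4] says that $P_1$ and $P_{\lfloor n/2\rfloor}$ determine $\Omega_4(n)$ for $n\ge4$.

Zhang [Zh] recently found the best constant in $W_p\le CS_p$ for every $p>0$. For $p\ge2$ and $n\ge4$ it is attained by $P_{\lfloor n/2\rfloor}$ and is at most $(n-2)/n$. This gives the slice $\beta=0$ of $\Omega_p(n)$. To my knowledge, the two-parameter problem had been solved at no order $p>2$ other than $4$.

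### New results

**Theorem 1 (every degree).** Let $P$ be centred, of degree $n\ge2$, with $S_2>0$.

(a) If $2<p<4$, then
$$W_p\le\frac{n-p}{n}S_p+(p-2)\Big(\frac{S_2}n\Big)^{p/2}.$$
Equality holds exactly when $P$ has two distinct zeros, of equal multiplicity.

(b) If $p>4$, let $a\ge d>0$ be the unique numbers with $ad=S_2/n$ and $\dfrac{a^pd+ad^p}{a+d}=S_p/n$. Then
$$W_p\le S_p-a^p-d^p+(a-d)^p .$$
Equality holds exactly when $P$ has two distinct zeros.

At $p=4$ both formulas become (1.3). Both strengthen the bound $W_p\le\frac{n-2}nS_p$.

**Theorem 2 (the exact region).** For each real $p>2$ there are $n_0$ and $k_0$ such that the following holds for $n\ge n_0$.

(a) If $2<p<4$, then $P_1$ and $P_{\lfloor n/2\rfloor}$ determine $\Omega_p(n)$.

(b) If $p>4$, then $\Omega_p(n)$ is determined by all the $P_k$ together with the centred polynomials
$$(z-a)^k(z-b)(z-c)^{n-k-1},\qquad a>b>c\text{ real},\quad 1\le k\le k_0.\tag{1.4}$$
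Up to scaling, these form $k_0$ one-parameter families.

(c) For $p=6$ the $P_k$ alone suffice, so $\Omega_6(n)$ is the polygonal region (1.2). For $p\ge12$ they do not suffice.

The constants $n_0$ and $k_0$ come from compactness and are not computed. Some restriction on the degree is necessary in (a) and (c):

- For $(p,n)=(3,5)$, the pair $(0.24,\,0.155)$ satisfies (1.2) for all $k$, but (1.1) fails for $z^3(z^2-1)$.
- For $(p,n)=(6,7)$, the same happens with the pair $(33/70,\,1.86/343)$ and $z(z^2-1)^3$.

The main new ingredient is a quadratic extremal problem (Proposition 7), which we integrate along the Boolean convolution semigroup of [SW].

**Notation.** Throughout, $r=p/2$ and $f(x)=|x|^p$. We write $g[t_0,\dots,t_k]$ for divided differences. A primed random variable is an independent copy. Constants may depend on $p$.

## 2. Reductions

The first lemma uses Pereira's projection argument [Pe], as does [Zh].

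**Lemma 3.** Let $p>2$, $\alpha\in\mathbb R$ and $\beta\ge0$. If (1.1) holds for centred real-rooted polynomials of degree $n$, it holds for all centred polynomials of degree $n$. If $\beta>0$, equality forces the zeros to be collinear.

*Proof.* The $w_k$ are the eigenvalues of the compression $A$ of $\operatorname{diag}(z_j)$ to $(1,\dots,1)^\perp$ [Pe, Ma]. The Hermitian part of $e^{i\theta}A$ is the compression belonging to the real zeros $x_j(\theta)=\operatorname{Re}(e^{i\theta}z_j)$. In a Schur basis for $A$, its diagonal entries are $\operatorname{Re}(e^{i\theta}w_k)$. By convexity,
$$\sum|\operatorname{Re}(e^{i\theta}w_k)|^p\le\alpha\sum|x_j(\theta)|^p+\beta\Big(\sum x_j(\theta)^2\Big)^r.$$
Average over $\theta$ and apply Minkowski's inequality in $L^r$ to the last term. Equality in Minkowski's inequality makes the functions $x_j(\theta)^2$ proportional, so the zeros are collinear. ∎

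A *law* is a finitely supported probability measure $\mu$ on $\mathbb R$ with mean $0$ and variance $v>0$. An *$n$-law* is a law that is the empirical measure of $n$ numbers $x_j$.

Let $X\sim\mu$ and $G(z)=\mathbb E(z-X)^{-1}$. The zeros of $G$ interlace the atoms, and partial fractions give
$$1/G(z)=z-vG_Y(z),\qquad G_Y(z)=\mathbb E(z-Y)^{-1},\tag{2.1}$$
for a random variable $Y$ whose atoms are the zeros of $G$. Expanding at infinity,
$$v\,\mathbb EY=\mathbb EX^3,\qquad v\operatorname{Var}Y=\min\{\mathbb E\,e(X)^2: e\text{ a monic quadratic}\}.\tag{2.2}$$
Define
$$m(\mu)=\mathbb Ef(X),\qquad \rho(\mu)=\sum_{\text{atoms }x}f(x)-\sum_{G(w)=0}f(w),\qquad\Phi=\lambda m-\rho,$$
where $\lambda$ is a parameter. Thus $\rho$ is a moment of Kerov's Rayleigh measure [Ke], and $\rho\ge0$ by interlacing.

For a real-rooted polynomial, $\rho=S_p-W_p$. Hence $W_p-\alpha S_p=\Phi$ when $\lambda=n(1-\alpha)$. Inequality (1.1) is trivial for $\alpha\ge1$. By Lemma 3, Theorem 2 therefore amounts to finding, for each $\lambda\ge0$, a *maximiser*: an $n$-law maximising $\Phi$ among $n$-laws of the same variance.

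The two-point laws are those with $Y$ equal to a constant $y$. We denote them by $\mu_{y,v}$. Their atoms $a>0>c$ are the roots of
$$e(z)=z^2-yz-v,$$
and $\rho=f(a)+f(c)-f(y)$. Scaled to variance $v$, the polynomial $P_k$ has $y=y_k:=(n-2k)\sqrt{v/(k(n-k))}$.

**Lemma 4.** Define $\Phi$ for uncentred measures by the same formulas. At a law $\mu$, put
$$U(x)=(\lambda-p)f(x)+v\,\mathbb Ef'[x,Y].$$
Transferring mass from an atom $x$ to an atom $\tilde x$ changes $\Phi$ at rate $U(\tilde x)-U(x)$. Moving an atom $x$ of mass $\omega$ changes $\Phi$ at rate $\omega U'(x)$.

*Proof.* Let $\sigma_w=v\Pr(Y=w)=-1/G'(w)$. A perturbation $\dot G$ moves $w$ with velocity $\sigma_w\dot G(w)$. At an atom $x$, (2.1) gives
$$\sum_w\frac{\sigma_w}{x-w}=x,\qquad 1+\sum_w\frac{\sigma_w}{(x-w)^2}=\frac1\omega.$$
Using $xf'=pf$, we get
$$\sum_w\frac{\sigma_wf'(w)}{w-x}=(U-\lambda f)(x),\qquad \omega\sum_w\frac{\sigma_wf'(w)}{(w-x)^2}-f'(x)=\omega(U-\lambda f)'(x).$$
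These give the two rates of change of $-\rho$. ∎

Given a maximiser $\mu$, put $\beta'=\Phi(\mu)/v^r$ and
$$H(\tilde\mu)=\Phi(\tilde\mu\text{ recentred})-\beta'(\operatorname{Var}\tilde\mu)^r.$$
Then $H\le0$ on all empirical measures of $n$ points, and $H(\mu)=0$. In coordinates centred at the mean, Lemma 4 holds for $H$ with $U$ replaced by
$$V(x)=U(x)-r\beta'v^{r-1}x^2-x\,\mathbb EU'(X).$$
Consequently, at a maximiser,
$$V'=0\text{ at every atom; and if }p>4,\ \ V''\le0\text{ at every atom of mass}\ge2/n.\tag{2.3}$$
For the second assertion, integrate $dH/dt$ along $\mu+t(\delta_{x+\varepsilon}+\delta_{x-\varepsilon}-2\delta_x)$ for $0<t<1/n$. The result is $\varepsilon^2(V''(x)+o(1))/n$ as $\varepsilon\to0$.

## 3. Orders $2<p<4$

### Proof of Theorem 1(a)

For some $c_p>0$,
$$f(x)=c_p\int_0^\infty\big(\tau^2x^2-\log(1+\tau^2x^2)\big)\tau^{-p-1}d\tau .$$
Put $\zeta(\tau)=1-\mathbb E(1-i\tau X)^{-1}$. With $x$ running over the atoms and $w$ over the zeros of $G$,
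$$1-\zeta=\frac{\prod(1-i\tau w)}{\prod(1-i\tau x)},\qquad \sum x^2-\sum w^2=2v.$$
Using the integral for $f$ and for $xf'=pf$, we obtain
$$\Theta:=pm-\rho=2c_p\int_0^\infty\operatorname{Re}L(\zeta)\,\tau^{-p-1}d\tau,\qquad L(\zeta)=-\log(1-\zeta)-\zeta=\sum_{k\ge2}\frac{\zeta^k}k.\tag{3.1}$$

By (2.1), $\zeta/(1-\zeta)=v\tau^2\chi$, where $\chi=\mathbb E(1-i\tau Y)^{-1}$. Since $|\chi-\frac12|\le\frac12$, we have $\operatorname{Re}(1/\chi)\ge1$. With $\zeta_v=v\tau^2/(1+v\tau^2)$, this gives
$$|\zeta|^2\le\zeta_v\operatorname{Re}\zeta,\qquad|\zeta|\le\zeta_v.\tag{3.2}$$
The law $\mu_{0,v}$ has $\zeta=\zeta_v$ and $\Theta=(p-2)v^r$. For $v=1$,
$$L(\zeta_1)-\operatorname{Re}L(\zeta)\ge\frac{\zeta_1^2-|\zeta|^2}2\ge\frac{\zeta_1(\zeta_1-\operatorname{Re}\zeta)}2=\frac{\zeta_1^3}2\,\mathbb E\frac{(X^2-1)^2}{1+\tau^2X^2}.$$
Hence, for some $c_0>0$,
$$\Theta\le p-2-c_0D,\qquad D=\mathbb E\frac{(X^2-1)^2}{1+X^2}.\tag{3.3}$$
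Since $W_p=(1-p/n)S_p+\Theta$, Lemma 3 completes the proof. ∎

### Proof of Theorem 2(a)

Take any sequence of maximisers of variance $1$, with $n\to\infty$ and $\lambda=\lambda_n\ge0$. It suffices to show that a subsequence consists, up to reflection, of the laws of $P_1$ or $P_{\lfloor n/2\rfloor}$.

Put $\varepsilon=\lambda-p$, $K=\max(\varepsilon,0)\,n^{r-1}$ and $F=\Phi-\varepsilon=\Theta+\varepsilon(m-1)$. Comparison with $P_{\lfloor n/2\rfloor}$ gives $F\ge p-2-O(n^{-2})$. For $P_1$ we have $m\sim n^{r-1}$, and $\Theta\to0$ by (3.1). Therefore
$$F\ge(1-o(1))\max(p-2,K).$$

Along a subsequence, $\mu$ converges weakly to a centred measure of variance $1-\theta'$, and $\max x_j^2/n\to\theta\le\theta'$. The bound (3.2) extends to the limit measure by approximation. Dominated convergence in (3.1) and truncation give, respectively,
$$\Theta\le(p-2)(1-\theta')^r+o(1),\qquad m\le n^{r-1}(\theta^{r-1}\theta'+o(1)).$$
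Thus $(1-\theta')^r+\theta^{r-1}\theta'\ge1$. Either $\theta=\theta'=0$ or $\theta=\theta'=1$.

**Case $\theta=0$.** Here $K$ is bounded, because $F\le p-2+o(K)$. So we may assume $\varepsilon\to\varepsilon_*\le0$. Also
$$m-1=\mathbb E\big(f(X)-1-r(X^2-1)\big)\le C(1+\max|x_j|)^{p-2}D=o(n^{r-1})D.$$
By (3.3), $D=O(n^{-2})$. Hence $\max|x_j^2-1|\to0$, and $Y$ is bounded and tends to $0$ in law.

Near $\pm1$ we therefore have $U\to U_*=\varepsilon_*|x|^p+p|x|^{p-2}$ in $C^2$. By (2.3), $U'$ agrees with an affine function on the atoms. Three distinct atoms would force $U_*'[1,1,-1]=0$. But
$$U_*'[1,1,-1]=\tfrac12p(p-2)(\varepsilon_*+p-4)<0.$$
So $\mu=\mu_{y,1}$ with $y\to0$. On these laws $F$ is a $C^1$ function of $y^2$, and $D\sim y^2/2$. By (3.3), $\partial F/\partial(y^2)<0$ at $(y,\varepsilon)=(0,\varepsilon_*)$, and hence nearby. So $|y|$ is the least of the $y_k$, which gives $P_{\lfloor n/2\rfloor}$.

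**Case $\theta=1$.** Here $\Theta\le o(1)$, so $\liminf K>0$ and $\Phi\ge(1-o(1))K$. Assume $x_1\sim\sqrt n$, and put
$$c=-\frac{x_1}{n-1},\qquad\eta=\frac1n\sum_{j\ge2}(x_j-c)^2\to0.$$
Let $\mu_0$ be obtained by replacing $x_2,\dots,x_n$ by $c$. It has variance $1-\eta$, so maximality gives $\Phi(\mu_0)\le(1-\eta)^r\Phi(\mu)$. Hence $\Phi(\mu)-\Phi(\mu_0)\ge\eta\,\Phi(\mu)$. We show that this difference is $o(K\eta)$. That forces $\eta=0$, which gives $P_1$.

By Taylor's formula, $m(\mu)-m(\mu_0)=o(n^{r-1}\eta)$. Along $\mu_t=(1-t)\mu_0+t\mu$, apply (2.2) with $e=(z-x_1)(z-c)$. It gives $\mathbb EY\sim\sqrt n$ and $\operatorname{Var}Y=O(n\eta)$. By Chebyshev's inequality,
$$|L'(\zeta)|=v\tau^2|\chi|\le C\big(\eta\tau^2+\min(\tau^2,\tau/\sqrt n)\big).$$
Expanding $(1-i\tau x)^{-1}$ at $x=c$ gives $|\partial_t\zeta|\le\min\big(2,\ \eta\tau^2/(1+c^2\tau^2)\big)$. By (3.1) and dominated convergence,
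$$|\Theta(\mu)-\Theta(\mu_0)|\le C\eta^r+C\eta\int_0^\infty\frac{\min(\tau^2,\tau/\sqrt n)}{1+\tau^2/n}\,\tau^{1-p}d\tau=o(\eta).\qquad∎$$

## 4. Two-point laws

From now on $p>4$. Put $\varphi(x)=x|x|^{p-2}$ and $\psi(x)=x|x|^{p-4}$.

We derive identities between divided differences from
$$g[t_0,\dots,t_k]=\frac1{2\pi i}\oint\frac{g(z)\,dz}{\prod(z-t_j)}.$$
They are proved first for polynomial $\varphi$ and $f=z\varphi$, and extend by $C^3$ approximation. On a large circle we also use
$$\frac1{A^2B}=\int_0^1\frac{2t\,dt}{(tA+(1-t)B)^3}.\tag{4.1}$$

Let $a>0>c$ be the roots of $e=z^2-yz-v$. Put $\mathcal N(y,v)=\varphi[a,c]$, so that $m(\mu_{y,v})=v\mathcal N(y,v)$. Subscripts $y$ and $v$ on functions denote partial derivatives. We have $\mathcal N(y,v)=v^{r-1}N(y/\sqrt v)$, where, for $y=2\sinh\theta$,
$$N(y)=\frac{\cosh((p-1)\theta)}{\cosh\theta}={}_2F_1\big(r,1-r;\tfrac12;-y^2/4\big).$$
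This is a smooth function of $y^2$ with positive derivative. It satisfies $(y^2+4)N''+3yN'=p(p-2)N$.

**Lemma 5.** The function $h(y)=yN''(y)/N'(y)$ increases strictly from $1$ to $p-3$ on $(0,\infty)$.

*Proof.* Differentiating the differential equation gives
$$yh'=h(1-h)+\frac{y^2}{y^2+4}\big((p-3)(p+1)-5h\big).$$
Near $0$, $h=1+(p-4)(p+2)y^2/12+O(y^4)$. The right side of the equation is negative when $h=p-3$, so $h<p-3$ throughout. At a first positive zero of $h'$, differentiating the equation would give $h''>0$, which is impossible. Finally, the limit of $h$ solves $h^2+4h=(p-3)(p+1)$. ∎

Put $\kappa(y)=(p-3-h(y))/2>0$. Then $\mathcal N_{yv}(y,1)=\kappa(y)N'(y)$. For fixed $y\ge0$, the even function
$$\Psi(x)=\mathcal N_v(x,1)-\kappa(y)N(x)\tag{4.2}$$
has $\Psi'=(\kappa(x)-\kappa(y))N'(x)$. So it attains its maximum exactly at $x=\pm y$.

Write $\mathbf a=(a,a,c,c)$. For fixed real $b$ put
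$$\gamma=f[\mathbf a]=\mathcal N_y,\qquad g=f[\mathbf a,b]>0,\qquad R=g/\gamma\quad(y>0).$$
Both $\gamma$ and $\gamma_v$ have the sign of $y$. Applying (4.1) with $A=e$ and $B=z(z-b)$ gives
$$g=\int_0^1t\,\mathcal N_{yy}\big(ty+(1-t)b,\ tv\big)\,dt,\tag{4.3}$$
first for $b\ne0$ and then for $b=0$ by continuity.

**Lemma 6.** Let $y>0$.

(i) $R$ is decreasing in each of $a$ and $c$.

(ii) If $b\le0$ or $b\ge y$, then $R_v<0$; that is, $g_v<R\gamma_v$.

*Proof.* (i) Let $F(z)=(z-b-\gamma/g)f(z)$. The Leibniz rule gives $F[\mathbf a,b]=0$ and
$$\partial_a(\gamma/g)=2F[\mathbf a,b,a]/g,\qquad\partial_c(\gamma/g)=2F[\mathbf a,b,c]/g.$$
Now $F^{(4)}$ is $|z|^{p-4}$ times a nonconstant affine function, so $F'''$ takes each value at most twice. If $F[\mathbf a,b,x]=0$ for some $x$, then $F$ minus a cubic vanishes at six nodes, none repeated more than four times. This contradicts Rolle's theorem. Since $F[\mathbf a,b,x]>0$ for large $x$, it is positive for all $x$.

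(ii) Scale to $v=1$. By (4.3) and homogeneity,
$$\gamma R_v=g_v-\kappa(y)g=\int_0^1t^{r-1}\Psi''\Big(\frac{ty+(1-t)b}{\sqrt t}\Big)dt.$$
Put $t=\ell^2$, $x=(y-b)\ell+b/\ell$ and $D=\ell\,dx/d\ell=(y-b)\ell-b/\ell$. The hypothesis on $b$ ensures $D\ne0$. The integral equals $2\int\omega\Psi''dx$ with $\omega=\ell^p/D$, taken from $\ell=0$ to $\ell=1$. Since $\ell\,dD/d\ell=x$,
$$\frac{d^2\omega}{dx^2}=\ell^p\,\frac{(p^2-1)D^2-3pDx+3x^2}{D^5}.$$
The quadratic form is positive definite, so $\omega''dx$ is a positive measure along the path. Two integrations by parts give
$$\gamma R_v=2\int\big(\Psi(x)-\Psi(y)\big)\,\omega''\,dx<0.$$
The boundary terms vanish at $\ell=1$, where $x=y$ and $\Psi'(y)=0$. They also vanish as $\ell\to0$. Indeed, for $b\neq0$ we have $|\omega|\asymp|x|^{-p-1}$ and $\Psi=O(|x|^{p-2})$, with corresponding bounds on derivatives. For $b=0$, $\omega$ is a multiple of $x^{p-1}$. ∎

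## 5. A quadratic extremal problem

In this section measures need not be finitely supported. For a centred probability measure with finite $p$-th moment, put
$$T=\mathbb E\,XX'\varphi[X,X']=\mathbb E\,X^2X'^2\psi[X,X'].$$
The two forms agree because $\varphi[x,x']=|x|^{p-2}+|x'|^{p-2}+xx'\psi[x,x']$. For two-point laws, $T(\mu_{y,v})=v^2\varphi[\mathbf a]=v^2\mathcal N_v(y,v)$.

**Proposition 7.** Let $y_0\ge0$ and $\kappa=\kappa(y_0)$. Among such measures of variance $1$, the functional $T-\kappa m$ is maximal exactly at $\mu_{\pm y_0,1}$.

*Proof.* We have $0\le T\le C\,\mathbb E|X|^{p-2}$, so a maximising sequence has bounded $p$-th moments. Along a weakly convergent subsequence, $T$ and the first two moments converge, and $m$ is lower semicontinuous. Thus the maximum is attained, say at $\mu$. By (4.2), it suffices to show that $\mu$ has only two support points.

**Step 1: signs.** Let $K_j(u,u')=(u^j-u'^j)/(u-u')$. Then
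$$T=\mathbb E\,XX'K_r(X^2,X'^2)+\mathbb E\,X^2X'^2K_{r-1}(X^2,X'^2).$$
The second term depends only on the law of $|X|$. Since $\mathbb EX=0$, the first equals
$$\int_0^\infty\!\!\int_0^\infty\partial_u\partial_{u'}K_r(u,u')\,\Delta(u)\Delta(u')\,du\,du',\qquad\Delta(u)=\mathbb E[X;X^2>u].$$
The kernel is a third divided difference of $u^r$, so it is positive.

Let $t_0>0$ be a median of $|X|$ under the measure $|x|\,d\mu$. Define $X^*=|X|$ if $|X|>t_0$ and $X^*=-|X|$ if $|X|<t_0$. On $\{|X|=t_0\}$, choose the sign randomly so that $\mathbb EX^*=0$. The corresponding function $\Delta^*(u)$ is either $\mathbb E[|X|;X^2>u]$ or $\mathbb E[|X|;X^2\le u]$. Hence $\Delta^*\ge|\Delta|$.

Maximality forces $\Delta=\Delta^*$ or $\Delta=-\Delta^*$. The function $\Delta$ and the law of $|X|$ determine $\mu$. So, after a reflection, $\mu$ is supported in $[-t_0,0]\cup[t_0,\infty)$.

Let $c$ be the least support point and $a$ the least positive one. Then $y=a+c\ge0$.

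**Step 2: first variation.** The measure $\mu$ also maximises the linearised functional $\int\Xi\,d\tilde\mu$, where
$$\Xi(x)=2x\,\mathbb E(X\varphi[x,X])-\kappa f(x).$$
The supremum of $\int\Xi\,d\tilde\mu$ with prescribed first two moments $(m_1,m_2)$ is finite and concave on $\{m_2\ge m_1^2\}$. A supporting plane at the interior point $(0,1)$ gives a quadratic polynomial $Q\ge\Xi$, with equality on the support of $\mu$. In particular the support is compact, and
$$\Xi[\mathbf a]=0,\qquad\Xi[\mathbf a,b]\le0\ \ (b\ne a,c),\quad\text{with equality if }b\in\operatorname{supp}\mu.\tag{5.1}$$

On pairs $a'>0>c'$ define the positive measure
$$d\pi=\frac{a'|c'|(a'-c')}{\mathbb E\max(X,0)}\,d\mu(a')\,d\mu(c').$$
Then $\mathbb E\,XF(X)=\int F[a',c']\,d\pi$ for continuous $F$. By the Leibniz rule,
$$\Xi(x)=2\int f[x,a',c']\,d\pi-\kappa f(x)+\text{const}.$$
Apply (4.1) with $A=(z-a)(z-c)$ and $B=(z-a')(z-c')$. Write $tA+(1-t)B=z^2-y_tz-v_t$. Its roots satisfy $a\le a_t\le a'$ and $c\le c_t\le c'$, so $y_t\geq y$. If $b$ is a third support point, (5.1) becomes
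$$\iint2t\,\gamma_v(y_t,v_t)\,dt\,d\pi=\kappa\gamma,\qquad\iint2t\,g_v(y_t,v_t)\,dt\,d\pi=\kappa g,\tag{5.2}$$
where $\gamma$ and $g$ on the right are evaluated at the nodes $a,c$.

**Step 3: the case $y>0$.** Suppose there is a third support point. If there is one above $a$, let $b$ be the largest support point; then $b\ge y_t$. Otherwise $b\le0$. In both cases Lemma 6 gives
$$g_v(y_t,v_t)<R(y_t,v_t)\,\gamma_v(y_t,v_t)\le(g/\gamma)\,\gamma_v(y_t,v_t).$$
Integrating this contradicts (5.2).

**Step 4: the case $y=0$.** Here $\gamma=0$. The first equation in (5.2) forces $a'+c'=0$ for $\pi$-almost every pair. So the support lies in $\{-a,0,a\}$. With $\delta=a^2-1\geq0$,
$$m=(1+\delta)^{r-1},\qquad T=(r-1)(1+\delta)^{r-2}.$$
Let $B$ have the beta distribution with parameters $(\frac12,r-\frac12)$, so that $\mathbb EB^j=(\frac12)_j/(r)_j$. The hypergeometric series gives
$$\mathbb E\,\mathcal N(2\sqrt{\delta B},v)=(v+\delta)^{r-1}$$
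for small $\delta$, and hence for all $\delta\ge0$ by analyticity. Thus $T-\kappa m$ is the average of its values at the laws $\mu_{2\sqrt{\delta B},1}$. If $\delta>0$, this average is not maximal, by (4.2). So $\delta=0$ and there is no mass at $0$. ∎

**Corollary 8.** For $y>0$ and every real $b$, $R$ is strictly decreasing in $v$.

*Proof.* By Lemma 6 we may assume $0<b<y$. Applying (5.1) to the maximiser $\mu_{y,1}$ gives $g_v\le\kappa(y)g$. By scaling, $R_v\le0$ for all $v$. Since $R$ is analytic in $v$, it remains to see that it is not constant. By (4.3), $R\to1/(ry)$ as $v\to\infty$. As $v\to0$,
$$R\to\frac{f[y,y,0,0,b]}{f[y,y,0,0]}\ge\frac{f[y,y,0,0,0]}{f[y,y,0,0]}=\frac{p-3}{(p-2)y}>\frac1{ry}.\qquad∎$$

## 6. Proof of Theorem 1(b)

Given a law $\mu$, let $\mu^s$ be the law with Cauchy transform $G_s=1/(z-sG_Y)$, for $0<s\le v$. It has variance $s$ and the same $Y$, and $\mu^v=\mu$.

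Let $Z_s$ have distribution $x^2d\mu^s/s$. Its Cauchy transform is
$$\big(1/G_Y(z)-s/z\big)^{-1},\tag{6.1}$$
so we set $Z_0=Y$. Put $M(s)=\mathbb E|Z_s|^{p-2}=m(\mu^s)/s$. We claim that
$$\rho(\mu)=p\int_0^vM(s)\,ds,\qquad M'(s)=\frac{T(\mu^s)}{s^2}=\mathbb E\,\psi[Z_s,Z_s'].\tag{6.2}$$

An atom $x$ of $\mu^s$ solves $x=sG_Y(x)$ and has mass $\omega=1/(1-sG_Y'(x))$. Hence $s\,dx/ds=\omega x$, and $\frac d{ds}\rho(\mu^s)=pM(s)$. As $s\to0$, the atoms tend to $0$ and to the atoms of $Y$, so $\rho(\mu^s)\to0$. This proves the first identity.

For the second, the function
$$I_s(z)=\frac1s\int\frac{x\,d\mu^s}{z-x}=\frac{G_Y}{z-sG_Y}$$
satisfies $\partial_sI_s=I_s^2$. Integrate this identity against $\varphi$, as in Section 4.

By Jensen's inequality there is a unique $y(s)\ge0$ with $M(s)=\mathcal N(y(s),s)$, and $y(s)^2$ is $C^1$. Proposition 7, rescaled, says that
$$M'(s)\le\mathcal N_v(y(s),s),$$
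with equality only if $Y$ is constant. Thus $y(s)$ is nonincreasing, and it is strictly decreasing unless $\mu$ has two atoms. Therefore
$$\Phi(\mu)=\Phi(\mu_{y(v),v})-p\int_0^v\big(\mathcal N(y(s),s)-\mathcal N(y(v),s)\big)ds\le\Phi(\mu_{y(v),v}).\tag{6.3}$$
This is Theorem 1(b) for real zeros. Letting $s\to0$ in $y(s)^{p-2}\le M(s)$ also gives
$$y(v)\le\max|Y|.\tag{6.4}$$

Next, (6.2) gives
$$\partial_y\Phi(\mu_{y,1})=N'(y)\big(\lambda-\Lambda(y)\big),\qquad\Lambda(y)=p\int_0^1s^{r-3/2}\,\frac{N'(y/\sqrt s)}{N'(y)}\,ds.\tag{6.5}$$
By Lemma 5, $\Lambda$ increases strictly from $\Lambda(0)=p/(r-1)$ to $p$.

Now let $P$ be complex, normalised by $S_2=n$. Choose $y\ge0$ with $N(y)=S_p/n$ and take $\lambda=\Lambda(y)$. By (6.3) and (6.5), every law of variance $1$ satisfies $\Phi\le\Phi(\mu_{y,1})$. Moreover $\Phi(\mu_{y,1})\ge\Phi(\mu_{0,1})=\lambda-2>0$. Lemma 3 applies and gives
$$W_p\le(1-\lambda/n)S_p+\Phi(\mu_{y,1})=S_p-\rho(\mu_{y,1}).$$
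This is the claimed inequality, with $d=-c$. Equality forces collinear zeros by Lemma 3, and then two distinct zeros by (6.3). The converse is immediate. ∎

Since $\mathcal N(y,s)\ge s^{r-1}N(y)$ for $s\le1$, (6.2) gives $\rho(\mu_{y,1})\ge2N(y)$. So Theorem 1(b) implies $W_p\le\frac{n-2}nS_p$, as claimed in the introduction.

## 7. Proof of Theorem 2(b) and (c)

Take any sequence of maximisers with $n\to\infty$ and $\lambda=\lambda_n\ge0$. For (b), it suffices to find a subsequence along which one of the following holds:

- $P_1$ is also a maximiser;
- the maximisers have two atoms;
- up to reflection, they have the form (1.4) with bounded $k$.

### 7.1. Normalisation and limits

The $n-1$ critical points have sum $0$ and sum of squares $(n-2)v$. By Cauchy–Schwarz, $|Y|\le y_1\le\sqrt{nv}$. By (6.3)–(6.5), $P_1$ is a maximiser unless $\lambda<p$ and $\Phi(\mu_{y,v})$ has its maximum at some $0\le y<y_1$. Assume the latter.

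Scale so that $v=1-\lambda/p$, and put $J=\Phi/(pv^2)$ and $q=p-4$. Integrating by parts in (6.2),
$$J=\int_0^1tM'(tv)\,dt-M(v).$$
For two-point laws write this as $J(y,v)$. It extends continuously to $v=0$, where
$$J(y,0)=\tfrac{q+1}2y^q-y^{q+2}.$$

Divide $V$ by $pv$. Since $\varphi[x,y]=x^2\psi[x,y]+(x+y)\psi(y)$, up to an additive constant
$$V(x)=x^2\,\mathbb E\psi[x,Y]-f(x)-rJx^2-Bx,$$
where $B$ is determined by $\mathbb EV'(X)=0$.

Comparison with $P_{\lfloor n/2\rfloor}$ bounds $J$ from below. Also $0\le M'\le CM^{q/(q+2)}$ by (6.2). Hence $M$ is uniformly bounded on $[0,v]$. Pass to a subsequence with
$$v\to v_*,\qquad nv\to\nu\in[0,\infty],\qquad J\to J_*,\qquad Y\to Y_*\text{ in law}.$$
By (6.1) the variables $Z_s$ converge in law, and $M'(s)$ converges by uniform integrability. Likewise $V\to V_*$ in $C^2$ on compact sets, and $V\le C-f/2$ uniformly.

If $\nu=0$, then $v\to0$ and $y_1\to0$. The maximum of $J(\cdot,v)$ would then tend to $J(0,0)=0$, whereas $\max J(\cdot,0)>0$. So $\nu>0$.

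### 7.2. The case $\nu=\infty$: two atoms

Let $y_0\ge0$ be the unique maximum point of $J(\cdot,v_*)$ on $[0,\infty)$. The $y_k$ become dense in $[0,\infty)$, so $J_*\ge J(y_0,v_*)$.

**Step 1: $Y_*=y_0$, after a reflection.** Suppose $v_*>0$. By (6.3), $y(v)\to y_0$ and $M(s)\to\mathcal N(y_0,s)$ on $(0,v_*)$. For almost every $s$, the weak limit of $\mu^s$ therefore has $T=s^2\mathcal N_v(y_0,s)$ and $m\le s\mathcal N(y_0,s)$. By Proposition 7 it is $\mu_{\pm y_0,s}$.

Suppose $v_*=0$. Then $J_*\le\frac12\mathbb E\psi[Y_*,Y_*']-\mathbb E|Y_*|^{q+2}$. Jensen's inequality gives
$$\psi[x,x']=(q+1)\int_0^1|tx+(1-t)x'|^qdt\le(q+1)\Big(\frac{|x|^{q+2}+|x'|^{q+2}}2\Big)^{q/(q+2)},\tag{7.1}$$
with equality only for $x=x'$. Hence $\frac12\psi[x,x']-\frac12(|x|^{q+2}+|x'|^{q+2})\le J(y_0,0)$, with equality only for $x=x'=\pm y_0$. The claim follows.

**Step 2: the maxima of $V_*$.** Let $a>c$ be the roots of $z^2-y_0z-v_*$. Atoms accumulate at both, so $V_*'(a)=V_*'(c)=0$. We show that $V_*$ is maximal exactly at $a$ and $c$, except when $\lambda\to p/(r-1)$. In that *critical case*, $0$ is a third maximum point. We also show that $V_*''<0$ at each maximum point.

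*If $v_*=0$,* then $V_*=x^2\big(\psi[x,y_0]-|x|^{q+2}-rJ_*\big)$ and $y_0^2=q(q+1)/(2q+4)$. By (7.1), the bracket is at most a strictly concave function of $|x|^{q+2}$. That function has a nondegenerate maximum $0$ at $|x|=y_0$. The inequality (7.1) is strict at $x=-y_0$. This gives the claim.

*If $v_*>0$ and $y_0=0$,* the limit of $\lambda$, again denoted $\lambda$, is at most $p/(r-1)<4$. After rescaling to variance $1$, $V_*$ is a positive multiple of
$$(\lambda-p)u^r+pu^{r-1}-r(\lambda-2)u,\qquad u=x^2.$$
This function of $u$ is first convex and then concave. At $u=1$ it has derivative $0$, second derivative $r(r-1)(\lambda-4)<0$, and value $p-(r-1)\lambda\ge0$. The value is $0$ only in the critical case, and then the derivative at $u=0$ is negative.

*If $v_*>0$ and $y_0>0$,* write $v=v_*$, and regard $g,\gamma,R$ as functions of the variance at $y=y_0$. The identity $\partial_v(v^2e^{-2})=2vz(z-y)e^{-3}$ gives
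$$\partial_v\big(v^2\varphi[\mathbf a,b,y]\big)=vg_v,$$
and $\varphi[\mathbf a,b,y]$ stays bounded as $v\to0$. Since $V_*=\varphi[\cdot,y_0]-f$ modulo quadratics,
$$v^2V_*[\mathbf a,b]=v(1-v)g(v)-\int_0^vg(s)\,ds.$$
In the same way,
$$v^2V_*[\mathbf a]=v(1-v)\gamma(v)-\int_0^v\gamma(s)\,ds=v^2J_y(y_0,v)=0.$$
Hence $V_*(a)=V_*(c)$. By Corollary 8,
$$v^2V_*[\mathbf a,b]=\int_0^v\gamma(s)\big(R(v)-R(s)\big)ds<0\quad\text{for every real }b.$$
The claim follows from $V_*(b)-V_*(a)=(b-a)^2(b-c)^2V_*[\mathbf a,b]$.

**Step 3: all atoms approach maximum points.** Suppose that some $x_1$ stays away from them. Transfer mass $t\in[0,1/n]$ from $x_1$ to $c$. Since $|x_1|^p\le nvM(v)$ and $nv\to\infty$, we have $(1+x_1^2)/n=o(v)$. So, uniformly in $t$, the variance changes by $o(v)$ and the mean by $o(\sqrt v)$.

After recentring, the square-biased distributions have the same limit as before and bounded $(p-2)$-th moments. By (6.1), the functions $V$ along the path also converge to $V_*$, and they obey $V\le C-f/2$. Thus $dH/dt>0$ throughout, contradicting maximality.

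By (2.3) and $V_*''<0$, there is at most one atom near each maximum point. This leaves two atoms, except possibly in the critical case.

**Step 4: the critical case.** Rescale to $v=1$. Suppose there are three atoms $a\to1$, $b\to0$, $c\to-1$, and let $\omega\ge1/n$ be the mass at $b$. Then $Y$ has two atoms $w_1,w_2$, and we can write
$$1/G_Y=z-y-\frac\delta{z-u}.$$
The atoms of $\mu$ solve $(z-u)(z^2-yz-1)=\delta z$, so $y+u=a+b+c$. Hence
$$\varrho^2:=y^2+u^2+\delta\to0,\qquad\delta=\mathbb E(X^2-yX-1)^2\ge\omega/2\ge1/(2n).$$

Let $C_j$ be the coefficient of $\xi^{2j}$ in $\big(1-y\xi-\delta\xi^2/(1-u\xi)\big)^{j-r}$. Apply Lagrange inversion to the two outer roots of $z=sG_Y(z)$, for $s$ near $1$. It gives
$$f(a)+f(c)=\sum_{j\ge0}\frac p{r-j}C_js^{r-j},$$
where a term with $j=r$ is read as a limit. By the formula for $dx/ds$ in Section 6, applying $p^{-1}s\partial_s$ gives the contribution of $a$ and $c$ to $m$. Thus
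$$\Phi(\mu)=\sum_{j\ge0}\Big(\lambda-\frac p{r-j}\Big)C_j+\Big((\lambda\omega-1)f(b)+f(w_1)+f(w_2)\Big).\tag{7.2}$$
The series is analytic in $(y,u,\delta)$ near $0$, and $C_j$ is homogeneous of degree $2j$ in $(y,u,\sqrt\delta)$.

Put $\eta=y^2+2\delta/r$ and compare with $\mu_{\sqrt\eta,1}$. For that law, (7.2) holds with $(y,\delta)$ replaced by $(\sqrt\eta,0)$ and the last bracket replaced by $\eta^r$. The coefficients $C_0=1$ and $C_1=\binom r2\eta$ agree for the two laws. The difference of the coefficients $C_2$ is
$$(r-2)\,\delta\Big(u^2+(r-1)yu+\frac{(r-1)(2r-1)}6\big(y^2+\delta/r\big)\Big)\ge c_1\delta\varrho^2,\qquad c_1>0.$$
The terms with $j\ge3$ differ by $O(\delta\varrho^4)$ in total.

The last bracket in (7.2) is $\eta^r+O(\delta\varrho^{p-2})$. Indeed, $\omega=O(\delta)$ and $b-u=O(\delta|u|)$. Also $f(w_1)+f(w_2)$ equals $f(y)+f(u)$ at $\delta=0$, and its $\delta$-derivative is $f'[w_1,w_2]=O(\varrho^{p-2})$.

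Since $\lambda\to p/(r-1)<p/(r-2)$ and $p>4$, we conclude that
$$\Phi(\mu)\le\Phi(\mu_{\sqrt\eta,1})-c_2\delta\varrho^2,\qquad c_2>0.$$

Finally, $\Phi(\mu_{\sqrt\eta,1})$ is $C^2$ in $\eta\geq0$, because $r>2$. As $\eta\ge1/(rn)$, it lies between two consecutive values $y_k^2$, which are $O(\sqrt\eta/n)$ apart. One of these two $n$-laws has $\Phi\ge\Phi(\mu_{\sqrt\eta,1})-O(\eta/n^2)$. Since $\eta/n^2=o(\delta\varrho^2)$, this contradicts maximality.

### 7.3. The case $0<\nu<\infty$

Now $v_*=0$ and the $x_j$ are bounded. Order them by decreasing modulus and assume $x_j\to\xi_j$ for each $j$. By (6.1), $Y_*$ has mass $\xi_j^2/\nu$ at $\xi_j$ for each $j$, and its remaining mass at $0$. Also
$$J_*=\tfrac12T_*-M_*,\qquad T_*=\mathbb E\psi[Y_*,Y_*'],\qquad M_*=\mathbb E|Y_*|^{q+2}.$$

Every real sequence with sum of squares at most $\nu$ can be approximated in this way by $n$-laws of variance $v$. To do so, keep finitely many terms, shrink them slightly, and fix the mean and variance with entries of size $O(n^{-1/2})$. So $(\xi_j)$ maximises $J_*$ among all such sequences.

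Comparison with $k$ equal entries $\sqrt{\nu/k}$, for large $k$, gives $J_*>0$. Since $\psi[x,-x']<\psi[x,x']$ for $x,x'>0$, comparison with $(|\xi_j|)$ shows that the $\xi_j$ have one sign. Assume $\xi_j\ge0$. Then $\xi_1>0$ and $\min_jx_j\to0$.

**Near zero.** If $q>1$, then
$$V'''(x)=\int_0^1t^3\,\mathbb E\varphi^{(4)}(tx+(1-t)Y)\,dt-f'''(x)\tag{7.3}$$
converges locally uniformly, and $V_*'''(0)>0$.

If $q\le1$, concavity gives $T_*\ge(q+1)\mathbb EY_*^q$. Replacing each $\xi_j$ by two copies of $\xi_j/\sqrt2$ gives
$$J_*\ge2^{-1-q/2}(T_*-M_*)=2^{-1-q/2}\big(\tfrac12T_*+J_*\big).$$
Since $2^{1+q/2}-1\le q+1$ for $0\le q\le2$, we get $J_*\ge\frac12\mathbb EY_*^q$. As $r>2$,
$$V_*''(0)=2(\mathbb EY_*^q-rJ_*)<0.\tag{7.4}$$

So on a fixed interval $[-\varepsilon,\varepsilon]$, for large $n$, either $V'''>0$ or $V''<0$.

**Away from zero.** On compact subsets of $(0,\infty)$, $V\to V_*$ in $C^4$. Since $Y_*\ge0$, formula (7.3) holds there for $V_*$ for every $q>0$. The function $\varphi^{(4)}$ is a positive multiple of $x^{q-1}$ on $(0,\infty)$. It follows that $V_*'''(x)/x^{q+1}$ has negative derivative. Hence, for large $n$, $V''$ first increases and then decreases on $[\varepsilon,\sqrt\nu+1]$; either phase may be absent.

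On an interval containing all atoms, $V''$ therefore has at most two zeros, and its sign pattern is contained in $-,+,-$. So $V'$ has at most three zeros, and if it has three, then $V''>0$ at the middle one. By (2.3), there are at most three atoms, and a middle atom has mass $1/n$. The largest atom tends to $\xi_1>0$ and $\sum x_j^2\to\nu$, so its multiplicity is bounded. This proves (b). ∎

### 7.4. Proof of (c)

**The order $p=6$.** Only the case of §7.3 needs attention. With $u_j=\xi_j^2$,
$$J_*=\mathbb EY_*^2+\tfrac12(\mathbb EY_*)^2-\mathbb EY_*^4\le\frac1\nu\sum_j\big(\tfrac32u_j^2-u_j^3\big),$$
with equality only if $Y_*$ is constant.

We use an argument of Bollobás [Bo]. For fixed $u_i+u_j$, the right side is affine in $u_iu_j$. So, on a finite-dimensional simplex $\sum u_j=\nu$, a maximum point with the fewest nonzero entries has all of them equal. By approximation, the right side is at most $\max_kJ(\sqrt{\nu/k},0)\le J_*$. Thus $Y_*=a=\sqrt{\nu/k}$ for some $k$. Exactly $k$ of the $x_j$ tend to $a$, and the others tend to $0$.

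The proof of (7.4) applies, because $T_*=3a^2$. So $V_*''(0)<0$. If $k\ge2$, comparison with $k-1$ gives $a^2+a^2k/(k-1)\ge3/2$. Hence $a^2\ge1/2$ and $V_*''(a)=11a^2-24a^4<0$. In every case (2.3) leaves exactly two atoms.

**The orders $p\ge12$.** Put $\nu_0=q(q+5)/(2q+8)$. Then $J(\sqrt{\nu_0},0)>0$, and for $q\ge8$,
$$\frac{J(\sqrt{\nu_0/2},0)}{J(\sqrt{\nu_0},0)}=2^{-q/2}\Big(1+\frac{q(q+5)}8\Big)<1.$$
Fix $\nu$ slightly larger than $\nu_0$ and take $\lambda=p(1-\nu/n)$. Since $J(\cdot,0)$ is unimodal, $P_1$ gives the best two-point $n$-law for large $n$, and its value of $\Phi$ is positive.

If $P_1$ were a maximiser for infinitely many $n$, then
$$V_*''(0)=2r\nu^{q/2}(\nu-\nu_0)>0,$$
contradicting (2.3). So take $\alpha=1-\lambda/n$, and take the $\beta>0$ that makes (1.2) an equality for $k=1$. For large $n$ this pair satisfies (1.2) for every $k$ but lies outside $\Omega_p(n)$. ∎
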